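\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Continuity of the integrated density of surface states for general ergodic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Schr\"odinger operators in $\R^d$ with an arbitrary bounded ergodic potential supported in a slab. For $d\le4$ we prove that the integrated density of surface states is continuous at all energies, with an explicit uniform modulus below the bulk spectrum. Continuity holds in every dimension if the two sides of the slab have different background potentials, or if the potential is even across the slab. The proof combines a Carleman estimate with analytic continuation of the number of eigenfunctions per unit area.
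\end{abstract}

\section{Introduction}

This paper is concerned with the surface model
\begin{equation}\label{H}
H=H_\omega=H_0+V_\omega(x,y),\qquad H_0=-\Delta+U(y)\quad\text{in}\quad L^2(\R^d),
\end{equation}
where $d=n+1\ge2$ and $(x,y)\in\R^n\times\R$. The background $U$ equals a constant $c_+$ for $y>0$ and a constant $c_-\ge c_+$ for $y<0$. Thus $H_0$ has the \emph{bulk spectrum} $[c_+,\infty)$. The potential is $V_\omega(x,y)=v(T_x\omega,y)$. Here $T$ is a jointly measurable, measure preserving, ergodic action of $\R^n$ on a standard probability space $\Omega$, and $v$ is a real measurable function with
\begin{equation}\label{v}
|v|\le K,\qquad v(\omega,y)=0\quad\text{for}\quad|y|\ge a.
\end{equation}
Let $\chi_L$ be the indicator of $(-L/2,L/2)^d$. The \emph{density of surface states} is the distribution
\begin{equation}\label{nu}
\nu(\varphi)=\lim_{L\to\infty}L^{-n}\,\E\tr\big[\chi_L(\varphi(H)-\varphi(H_0))\chi_L\big],\qquad\varphi\in C_0^\infty(\R).
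\end{equation}
Its primitive $N$, normalized to vanish near $-\infty$, is the \emph{integrated density of surface states}. For $E<c_+$, $N(E)$ is the number of states below $E$ per unit area. We ask whether $N$ is continuous.

For the ordinary integrated density of states, this is Problem 14 in Simon's list \cite{si}. Craig and Simon \cite{cs} and Delyon and Souillard \cite{ds} solved the lattice version. Bourgain and Klein \cite{bk} proved log-H\"older continuity for all bounded potentials in $\R^d$, $d\le3$, by quantitative unique continuation. These theorems count states per unit volume, so they do not detect surface states.

Much less is known for surfaces. Englisch, Kirsch, Schr\"oder and Simon \cite{ekss} introduced $\nu$ and showed that it is a distribution of order at most three. Kostrykin and Schrader \cite{ks} proved that $N$ is a locally integrable function. They obtained absolute continuity for lattice models by averaging over regularly distributed couplings. For the spectrum below $c_+$ we refer to Kirsch and Warzel \cite{kw}, and for a survey to \cite{km}. In the periodic case, Filonov and Klopp \cite{fk} proved that the spectrum is absolutely continuous. To our knowledge, continuity of $N$ for general ergodic potentials has remained open even for $d=2,3$. Our main result is the following.

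\begin{theorem}\label{main}
Let $H$ be given by \eqref{H} and \eqref{v}. Then $\nu=N'$ for a function $N$ that vanishes near $-\infty$ and has the following properties.
\begin{itemize}
\item Assume that $d\le4$, or that $c_+\ne c_-$, or that $v(\omega,y)$ is even in $y$. Then $N$ is continuous on $\R$, and every fixed $E\in\R$ is almost surely not an eigenvalue of $H$.
\item Without any of these assumptions, both conclusions hold at every $E>c_+$.
\item Assume that $d\le4$ and $E_0<c_+$. There are $C,\varepsilon_0>0$, depending only on $d,a,K,c_\pm,E_0$, such that
\begin{equation}\label{mod}
N(E+\varepsilon)-N(E-\varepsilon)\le C\Big(\log\log\frac1\varepsilon\Big)^{-\frac{5-d}{4}}
\end{equation}
for all $E\le E_0$ and $0<\varepsilon\le\varepsilon_0$.
\end{itemize}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item[{\rm 1.}] No independence, mixing, sign condition or regularity of the law is required. By suspension, the theorem also covers $\mathbb Z^n$-ergodic potentials. Bernoulli and quasi-periodic surfaces are included.
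\item[{\rm 2.}] The main case is $E\le c_+$. At these energies no wave propagates into the bulk, and the spectrum may be pure point.
\end{enumerate}
\end{remark}

As in Thomas \cite{th} and Filonov--Klopp \cite{fk}, we make the momentum along the surface complex. However, there is no Bloch decomposition here, and the exterior problem produces a continuum of branch points. We delete a set of momenta of small measure, which leaves a holomorphic family on a thin neighborhood of an arc. The dimension of its kernel per unit area cannot fall below its value on the real axis. This follows from Brown's subharmonicity of the Fuglede--Kadison determinant \cite{br}; the use of subharmonicity for such problems goes back to \cite{cs}. For $d\le4$ we continue to a large imaginary momentum and apply a Carleman estimate. In higher dimensions we go around a small set of branch points and return to the real axis. The boundary condition then changes sign on a small set of momenta, and we show that this would make the kernel strictly smaller.

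We also record the limits of the result. Suppose that $v=v(y)$ and that $-\partial_y^2+U+v$ has a lowest eigenvalue $\lambda<c_+$. Then $N(E)$ is a positive multiple of $(E-\lambda)_+^{n/2}$ near $\lambda$, so $N$ need not be Lipschitz when $d=2$. We do not claim that \eqref{mod} is sharp. One case of \eqref{H} is not settled here, namely $d\ge5$, $E\le c_+=c_-$ and $v$ not even. We do not treat surfaces of higher codimension.

Section~2 reduces the eigenvalue problem to the slab and gives the Carleman estimate. Section~3 contains the continuation argument, which is used in Section~4 to exclude eigenvalues. In Section~5 we deduce the continuity of $N$ and prove \eqref{mod}.

\section{Carleman estimate}

We first explain how states are counted. Let $\mathfrak h$ be a separable Hilbert space. A measurable, essentially bounded family $B=(B_\omega)$ of operators on $L^2(\R^n;\mathfrak h)$ is \emph{covariant} if $B_{T_z\omega}$ is the conjugate of $B_\omega$ by the translation $u\mapsto u(\cdot+z)$. These families form a von Neumann algebra, on which
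\[
\Tr B=\E\tr(\one_QB\one_Q),\qquad Q=(0,1)^n,
\]
is a faithful normal semifinite trace; see \cite{lpv}. Operators between two such spaces are included by taking direct sums.

For a covariant family $X$ of subspaces, $\dim X$ denotes the trace of the projection onto its closure, and $\rank B=\dim\Ran B$. Thus $\dim X=0$ if and only if $X=\{0\}$ almost surely. For closed $X$, the polar decomposition gives
\begin{equation}\label{rn}
\dim X=\dim(X\cap\ker B)+\dim BX.
\end{equation}
So dimensions can be counted as in linear algebra. Conjugation by $e^{i\xi\cdot x}$, $\xi\in\R^n$, preserves covariance and $\Tr$.

We write $D=-i\nabla_x$, and $\hat u(\kappa,y)$ for the Fourier transform in $x$. The measure $d\kappa$ and the volume $|S|$ include the factor $(2\pi)^{-n}$, so that $\Tr\one_S(D)=|S|$ on $L^2(\R^n)$. Unless stated otherwise, constants depend only on $d,a,K,c_\pm$ and a bound for $|E|$.

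Let $\Sigma=\R^n\times(-a,a)$ and $\gamma_\pm u=u(\cdot,\pm a)$. Fix $E\in\R$ and a unit vector $e\in\R^n$. Write $x_1=e\cdot x$ and $\kappa=(\kappa_1,\kappa')$ with $\kappa_1=e\cdot\kappa$. For $w\in\C$ put
\[
z_\pm(\kappa,w)=(\kappa_1+w)^2+|\kappa'|^2+c_\pm-E.
\]
Given a pair $b=(b_+,b_-)$ of functions with $b_\pm(\kappa)-|\kappa|$ bounded, we define a bounded form on $H^1(\Sigma)$ by
\begin{align*}
\mathfrak t_{w,b}[u,\psi]={}&\iint\Big(\partial_y\hat u\,\overline{\partial_y\hat\psi}+\big((\kappa_1+w)^2+|\kappa'|^2\big)\hat u\,\overline{\hat\psi}\Big)\,dy\,d\kappa\\
&+\sum_\pm\langle b_\pm(D)\gamma_\pm u,\gamma_\pm\psi\rangle .
\end{align*}
Let $X(w,b)$ be the space of $u\in H^1(\Sigma)$ such that
\begin{equation}\label{weak}
\mathfrak t_{w,b}[u,\psi]+\langle(V+U-E)u,\psi\rangle=0\quad\text{for all}\quad\psi\in H^1(\Sigma).
\end{equation}

Suppose that $L\ge1$, $|w|\le L$ and $|b_\pm-|\kappa||\le CL$. Since $\|\gamma_\pm u\|^2\le C\|u\|\|u\|_{H^1}$, we can choose $M=C'L^2$ so that
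\[
\Re\mathfrak t_{w,b}[u,u]+M\|u\|^2\ge\tfrac14\|u\|_{H^1}^2.
\]
Let $G_{w,b}:L^2(\Sigma)\to H^1(\Sigma)$ be the inverse of $\mathfrak t_{w,b}+M$. Its norm is at most $4$. On $L^2(\Sigma)$ we set
\[
W=V+U-E-M,\qquad A_{w,b}=1+G_{w,b}W.
\]
Then $X(w,b)=\ker A_{w,b}$, and $\gamma_\pm=-\gamma_\pm G_{w,b}W$ is bounded in the $L^2$ norm on this space. We shall use four simple facts.
\begin{enumerate}
\item[(a)] If $b=\tilde b$ outside a set $Z$, then $\rank(A_{w,b}-A_{w,\tilde b})\le2|Z|$. Indeed, the difference factors through $\one_Z(D)\gamma_\pm$ by the resolvent identity.
\item[(b)] For real $t$ we have $e^{itx_1}A_{t,b}e^{-itx_1}=A_{0,b(\cdot-te)}$.
\item[(c)] Let $w$ be real, $\Im b_\pm\le0$ and $u\in X(w,b)$. Then $\hat u(\kappa,\pm a)=0$ where $\Im b_\pm(\kappa)<0$. This is the imaginary part of \eqref{weak} with $\psi=u$.
\item[(d)] Let $p$ be the spectral projection of the Neumann Laplacian of $\Sigma$ onto $[0,CM^2]$, with $C$ large. Then $\Tr p\le C'M^d$ and $\|(1-p)G_{w,b}W\|\le1/2$. In particular, $\dim X(w,b)\le\Tr p<\infty$.
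\end{enumerate}

Let $\mathcal C_\pm=\{\kappa:z_\pm(\kappa,0)<0\}$. Define $b^0_\pm=|z_\pm(\kappa,0)|^{1/2}$ outside $\mathcal C_\pm$, and $b^0_\pm=-i|z_\pm(\kappa,0)|^{1/2}$ on $\mathcal C_\pm$. Put
\[
\K=X(0,b^0).
\]
This space does not depend on $e$. By (c), $\hat u(\kappa,\pm a)=0$ on $\mathcal C_\pm$ for $u\in\K$.

If $u\in\ker(H-E)$, then for $\pm y>a$ the function $\hat u(\kappa,y)$ vanishes for $\kappa\in\mathcal C_\pm$. For almost all other $\kappa$ it equals $\hat u(\kappa,\pm a)e^{-b_\pm^0(|y|-a)}$. Hence restriction to $\Sigma$ maps $\ker(H-E)$ injectively into $\K$. Moreover,
\begin{equation}\label{ucp}
u\in\K,\quad\gamma_+u=0\quad\Longrightarrow\quad u=0.
\end{equation}
Indeed, the extension of such a $u$ by zero solves the Schr\"odinger equation in $\{y>-a\}$. A solution with bounded potential in a connected open set vanishes identically if it vanishes on a nonempty open subset \cite[Theorem 17.2.6]{ho}.

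The choice $w=i\tau$ corresponds to a linear Carleman weight. The resulting estimate holds outside a subspace whose dimension tends to zero when $n\le3$.

\begin{lemma}\label{carl}
Let $\tau\ge\tau_0$ with $\tau_0$ large, and let $M\le C\tau^2$ be as above. For $\kappa_1\neq0$, let $b_\pm$ be the square root of $z_\pm(\kappa,i\tau)$ with positive real part. There is a projection $p_\tau$ with $\Tr p_\tau\le C\tau^{n-4}$ such that
\begin{equation}\label{ce}
\|A_{i\tau,b}u\|\ge c\tau^{-2}\|u\|\quad\text{whenever}\quad p_\tau u=0.
\end{equation}
\end{lemma}

\begin{proof}
Put $g=A_{i\tau,b}u$ and suppose that $\|g\|\le c\tau^{-2}\|u\|$, with $c$ small. The function $\tilde u=u-g=-G_{i\tau,b}Wu$ satisfies $\mathfrak t_{i\tau,b}[\tilde u,\psi]=\langle f,\psi\rangle$, where
\[
f=Mg-(V+U-E)u,\qquad\|f\|\le C_1\|u\|.
\]
Let $z=|\kappa|^2-\tau^2+2i\tau\kappa_1$. For almost every $\kappa$, the Fourier transform $\phi$ of $\tilde u$ solves
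\[
-\phi''+z\phi=\hat f\quad\text{in}\quad(-a,a),\qquad\pm\phi'(\pm a)+b_\pm\phi(\pm a)=0.
\]
With $\lambda=\sqrt z$, $\Re\lambda>0$, this gives
\[
2\lambda\phi(y)=\int_{-a}^ae^{-\lambda|y-y'|}\hat f(y')\,dy'+\sum_\pm(\lambda-b_\pm)\phi(\pm a)e^{-\lambda|y\mp a|}.
\]
The numbers $\lambda$ and $b_\pm$ lie in the same quadrant, so $|\lambda-b_\pm|\le|c_\pm-E|/|\lambda|$. Consequently $\|\phi\|_\infty\le C|z|^{-1/2}\|\hat f\|_2$ for large $|z|$. Fix $\rho$ such that $\|\phi\|_2\le(8C_1)^{-1}\|\hat f\|_2$ for $|z|\ge\rho$.

For $|z|<\rho$, we multiply the equation by $\bar\phi$ and use $\Re b_\pm>0$ to get $\|\phi'\|_2\le C(\|\phi\|_2+\|\hat f\|_2)$. Let $\pi_J$ be the projection onto the first $J$ Neumann eigenfunctions of $(-a,a)$, and put $p_\tau=\one_{\{|z|<\rho\}}(D)\otimes\pi_J$. For a large constant $J$ we obtain
\[
\|(1-p_\tau)\tilde u\|\le\Big(\frac18+\frac CJ\Big)\|u\|\le\frac14\|u\|.
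\]
If $p_\tau u=0$, it follows that $\|u\|\le\frac14\|u\|+\|g\|\le\frac12\|u\|$, so $u=0$. This proves \eqref{ce}.

Finally, $|z|<\rho$ implies $|\kappa_1|\le C/\tau$ and $\big||\kappa'|-\tau\big|\le C/\tau$. This set has measure at most $C\tau^{n-4}$, and it is empty if $n=1$.
\end{proof}

\section{Proof of Theorem \ref{main} -- Part I: analytic continuation}

Let $p_1$ be a projection of finite trace, and let $\Phi(w)=p_1\Phi(w)p_1$ be holomorphic in a domain. With the logarithm taken on $\Ran p_1$, the function
\begin{equation}\label{det}
f(w)=\Tr\log|\Phi(w)|
\end{equation}
is subharmonic or identically $-\infty$ \cite{br}. Indeed, put $Y=\eta+\Phi^*\Phi$ with $\eta>0$. Then
\[
\partial_w\partial_{\bar w}\Tr\log Y=\Tr\big[Y^{-1}\Phi'^*(1-\Phi Y^{-1}\Phi^*)\Phi'\big]\ge0,
\]
and $\frac12\Tr\log Y$ decreases to $f$ as $\eta\downarrow0$. Note that $f(w)=-\infty$ if $\Phi(w)$ has a kernel in $\Ran p_1$.

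\begin{lemma}\label{hol}
Let $A(w)=1+C(w)$ and $B(w)$ be holomorphic covariant families in a domain $O\subset\C$. Suppose that $\|(1-p)C(w)\|\le1/2$ in $O$ for a projection $p$ of finite trace. If
\[
\dim\big(\ker A(w)\cap\ker B(w)\big)\ge m
\]
for all $w$ in a nonempty open real interval $I\subset O$, then the same is true for all $w\in O$.
\end{lemma}

\begin{proof}
Put
\begin{equation}\label{schur}
R=(1+(1-p)C)^{-1},\qquad F=ARp.
\end{equation}
Then $pR=p$ and $(1-p)F=0$. Also, for every $u$,
\begin{equation}\label{schur2}
u=Rpu+R(1-p)Au.
\end{equation}
Hence $p$ maps $\ker A\cap\ker B$ bijectively onto the kernel of the operator $\tilde F=(F,BRp)$ defined on $\Ran p$.

Suppose that $\dim\ker\tilde F(w_0)<m$ for some $w_0\in O$. For small $\eta>0$, the projection $p_1=\one_{(\eta,\infty)}(|\tilde F(w_0)|)\le p$ satisfies $\Tr p_1>\Tr p-m$. Let
\[
\Phi(w)=p_1\tilde F(w_0)^*\tilde F(w)p_1.
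\]
This operator is invertible on $\Ran p_1$ at $w_0$, so the function \eqref{det} is finite at $w_0$. For $w\in I$, counting dimensions shows that $\ker\tilde F(w)$ meets $\Ran p_1$ nontrivially. Thus $f=-\infty$ on $I$. This is impossible for a subharmonic function that is not identically $-\infty$.
\end{proof}

Let $\Gamma\subset\C$ be a simple polygonal arc starting at $0$. We call $\Gamma$ \emph{admissible} if, for almost every $\kappa$, neither $z_+(\kappa,\cdot)$ nor $z_-(\kappa,\cdot)$ vanishes on $\Gamma$. Choose measurable square roots $b_\pm(\kappa,0)$ of $z_\pm(\kappa,0)$. They must be positive outside $\mathcal C_\pm$, but their signs on $\mathcal C_\pm$ are arbitrary. Continue them along $\Gamma$ to roots $b_\pm(\kappa,w)$.

For small $\delta$, the open $\delta$-neighborhood $O_\delta$ of $\Gamma$ is simply connected. Let $Z_\delta$ be the set of $\kappa$ for which $z_+z_-$ has a zero in $\overline{O_\delta}$. These sets are bounded and decrease to a null set, so $|Z_\delta|\to0$. For $\kappa\notin Z_\delta$ the roots extend holomorphically to $O_\delta$. Define
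\[
b^\delta(\kappa,w)=\begin{cases}b(\kappa,w),&\kappa\notin Z_\delta,\\0,&\kappa\in Z_\delta,\end{cases}
\qquad A^\delta(w)=A_{w,b^\delta(\cdot,w)}.
\]
Let $L=2+\max_\Gamma|w|$. For $|\kappa|\ge CL$ the roots have positive real part, and so $|b^\delta_\pm-|\kappa||\le CL$ for all $\kappa$. Therefore $A^\delta$ is holomorphic in $O_\delta$, with one constant $M=C'L^2$ and one projection $p$ as in (d).

\begin{lemma}\label{cont}
If $\Gamma$ is admissible, then
\begin{alignat}{2}
\dim\ker A^\delta(w)&\ge\dim\K-2|Z_\delta|&\quad&\text{for}\quad w\in O_\delta,\label{c1}\\
\dim X(w,b(\cdot,w))&\ge\dim\K&\quad&\text{for}\quad w\in\Gamma.\label{c2}
\end{alignat}
\end{lemma}

\begin{proof}
Let $-\delta<t<\delta$. For $\kappa\notin Z_\delta$, the function $z_\pm(\kappa,\cdot)$ has a constant sign on this interval. Hence $b_\pm(\kappa,t)=b^0_\pm(\kappa+te)$, unless $\kappa+te\in\mathcal C_\pm$. Define $\tilde b=b(\cdot,t)$ outside $Z_\delta$ and $\tilde b=b^0(\cdot+te)$ on $Z_\delta$. The traces of elements of $\K$ vanish on $\mathcal C_\pm$, so (b) gives $e^{-itx_1}\K\subset X(t,\tilde b)$. By (a), \eqref{c1} holds for $w=t$. Lemma~\ref{hol} with $B=0$ extends it to $O_\delta$. Applying (a) once more and letting $\delta\to0$, we obtain \eqref{c2}.
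\end{proof}

\section{Proof of Theorem \ref{main} -- Part II: absence of eigenvalues}

In this section we prove that $\dim\K=0$ in all the cases of the theorem. It follows that $E$ is almost surely not an eigenvalue of $H$.

\medskip\noindent\emph{Case 1: $d\le4$.}
The segment $\Gamma=[0,i\tau]$ is admissible, because a zero on it requires $\kappa_1=0$ or $z_\pm(\kappa,0)=0$. On $\mathcal C_\pm$ we choose $b_\pm(\kappa,0)=i\,\mathrm{sgn}(\kappa_1)|z_\pm|^{1/2}$. Since $\Im z_\pm(\kappa,it)=2t\kappa_1$, the continued roots have positive real part for $t>0$. By \eqref{c2} and Lemma~\ref{carl},
\[
\dim\K\le\Tr p_\tau\le C\tau^{n-4}.
\]
As $n\le3$, letting $\tau\to\infty$ gives $\dim\K=0$.

From now on we may assume $n\ge2$. The zeros of $z_\pm(\kappa,\cdot)$ are
\begin{equation}\label{zeros}
w=-\kappa_1+ih,\qquad h^2=|\kappa'|^2+c_\pm-E.
\end{equation}
Therefore a vertical segment, or a horizontal segment off the real axis, contains a zero only for a null set of $\kappa$. If $E\le c_+$, the same is true of a real segment.

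\medskip\noindent\emph{Case 2: $E>c_+$.}
Fix $t>0$. Let $\Gamma$ have the vertices $0,\ i,\ t+i,\ t$, and take $b(\cdot,0)=b^0$. We claim that for small $\delta$ and real $w$ with $|w-t|<\delta$,
\begin{equation}\label{sign}
\Im b_\pm(\kappa,w)<0\quad\text{if}\quad\kappa\notin Z_\delta\quad\text{and}\quad z_\pm(\kappa,w)<0.
\end{equation}
For such $\kappa$ we have $\rho^2:=E-c_\pm-|\kappa'|^2>0$. Taking $\rho>0$, we also have $\kappa_1<\rho$, because $w>0$. Let $\lambda(\zeta)$ be the branch of $\sqrt{\zeta^2-\rho^2}$ in the upper half-plane that is asymptotic to $\zeta$. Its boundary values are negative on $(-\infty,-\rho)$ and lie in $i(0,\infty)$ on $(-\rho,\rho)$. Thus $b^0_\pm(\kappa)=-\lambda(\kappa_1)$, and hence $b_\pm(\kappa,w)=-\lambda(\kappa_1+w)$. This proves \eqref{sign}. At all other $\kappa$, $b_\pm^\delta(\kappa,w)$ is real.

Let $S$ be the ball with center $-te$ and radius $\frac12\sqrt{E-c_+}$. For small $\delta$ and $w$ as above, $z_+(\kappa,w)<0$ on $S$. By (c), every $u\in\ker A^\delta(w)$ is annihilated by
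\[
B(w)=\one_{S\setminus Z_\delta}(D)\gamma_+G_{w,b^\delta(\cdot,w)}W.
\]
We combine this with \eqref{c1} and use Lemma~\ref{hol} to return to $w=0$. This gives
\[
\dim\{u\in\ker A^\delta(0):\one_{S\setminus Z_\delta}(D)\gamma_+u=0\}\ge\dim\K-2|Z_\delta|.
\]
Imposing also $\one_{Z_\delta}(D)\gamma_\pm u=0$ lowers the dimension by at most $2|Z_\delta|$. The remaining functions belong to $\K$ and satisfy $\one_S(D)\gamma_+u=0$. Letting $\delta\to0$, we conclude that $\one_S(D)\gamma_+$ vanishes on $\K$. As $t$ and $e$ vary, countably many of the balls $S$ cover $\R^n$. Hence $\gamma_+\K=\{0\}$, and $\dim\K=0$ by \eqref{ucp}.

\medskip
For the last two cases we need the following consequence of ergodicity.

\begin{lemma}\label{erg}
Let $B\ge0$ be a nonzero covariant operator on $L^2(\R^n)$ with $\Tr B<\infty$. There is $\kappa_0\ne0$ with the following property. If $S_\varepsilon\subset\{|\kappa-\kappa_0|<2\varepsilon\}$ and $|S_\varepsilon|\ge c\varepsilon^n$, then
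\[
\rank\big(\one_{S_\varepsilon}(D)B\one_{S_\varepsilon}(D)\big)\ge(1-o(1))|S_\varepsilon|\quad\text{as}\quad\varepsilon\to0.
\]
\end{lemma}

\begin{proof}
Since $\Tr B^2<\infty$, $B_\omega$ has an integral kernel $\beta(T_x\omega,x-x')$ with $\beta\in L^2(\Omega\times\R^n)$. Let $\sigma(\kappa)\in L^2(\Omega)$ be the Fourier transform of $\beta$ in its second variable. Then $\Tr B^*B=\int\|\sigma(\kappa)\|^2d\kappa$. Define commuting self-adjoint operators $P=(P_1,\dots,P_n)$ on $L^2(\Omega)$ by $e^{iz\cdot P}\phi=\phi\circ T_z$.

Multiplying $B$ on the right by $f(D)$ replaces $\sigma(\kappa)$ by $f(\kappa)\sigma(\kappa)$. Multiplying it on the left replaces $\sigma(\kappa)$ by $f(\kappa+P)\sigma(\kappa)$. Both rules follow by writing $f(D)$ as a convolution. For $B_S=\one_S(D)B\one_S(D)$ with $S$ bounded, we obtain
\[
\Tr B_S=\int_S\E\sigma(\kappa)\,d\kappa,\qquad\Tr B_S^2=\int_S\|\one_S(\kappa+P)\sigma(\kappa)\|^2d\kappa.
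\]
The first identity shows that $\E\sigma\ge0$, and that $\E\sigma>0$ on a set of positive measure. Choose $\kappa_0\neq0$ with $s_0:=\E\sigma(\kappa_0)>0$ at which the averages of $\|\sigma(\kappa)-\sigma(\kappa_0)\|^2$ over shrinking balls tend to zero. This is possible by the Lebesgue differentiation theorem.

For $\kappa\in S_\varepsilon$ we have $\one_{S_\varepsilon}(\kappa+P)\le\one_{\{|P|\le4\varepsilon\}}$. By ergodicity, the latter converges strongly to the projection onto the constants. Hence
\[
\Tr B_{S_\varepsilon}=(s_0+o(1))|S_\varepsilon|,\qquad\Tr B_{S_\varepsilon}^2\le(s_0^2+o(1))|S_\varepsilon|.
\]
The lemma follows from $(\Tr B_S)^2\le\rank B_S\cdot\Tr B_S^2$.
\end{proof}

\noindent\emph{Case 3: $E\le c_+<c_-$.}
Suppose that $\dim\K>0$, and let $P_\K$ be the projection onto $\K$. The operator $B=(\gamma_+P_\K)(\gamma_+P_\K)^*$ has finite trace, and it is nonzero by \eqref{ucp}. Take $\kappa_0$ from Lemma~\ref{erg}, and set $t=|\kappa_0|$ and $e=\kappa_0/t$. For small $\varepsilon$, the set
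\[
S=\{\kappa:t-\varepsilon<\kappa_1<t,\ |\kappa'|<\varepsilon\}
\]
satisfies
\begin{equation}\label{half}
r:=\dim\one_S(D)\gamma_+\K>\tfrac12|S|.
\end{equation}
We also require $\varepsilon<t$ and $\varepsilon^2<c_--c_+$.

Let $\tau=(c_+-E+\varepsilon^2)^{1/2}$. The arc with vertices $0,\ i\tau,\ \varepsilon+i\tau,\ \varepsilon,\ t$ is admissible. Continuation along it differs from continuation along the real axis by one sign change for each zero in the rectangle $(0,\varepsilon)+i(0,\tau)$. By \eqref{zeros}, $z_-$ has no zero there. The function $z_+$ has one zero there if $\kappa+te\in S$, and none otherwise. Let $b'$ be obtained from $b^0$ by changing the sign of $b_+^0$ on $S$. Then \eqref{c2} and (b) give
\begin{equation}\label{lower}
\dim\K'\ge\dim\K,\qquad\K'=X(0,b').
\end{equation}

On the other hand, $b^0$ and $b'$ are real, so both forms are Hermitian. Testing the equations for $u'\in\K'$ and $u\in\K$ against each other yields
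\[
\langle b_+^0(D)\one_S(D)\gamma_+u',\gamma_+u\rangle=0.
\]
Thus the map $u'\mapsto b^0_+(D)\one_S(D)\gamma_+u'$ sends $\K'$ into the orthogonal complement of $\one_S(D)\gamma_+\K$ in $\Ran\one_S(D)$. This complement has dimension $|S|-r$. Since $b^0_+>0$ almost everywhere, the kernel of the map is $\{u\in\K:\one_S(D)\gamma_+u=0\}$, which has dimension $\dim\K-r$. By \eqref{rn} and \eqref{half},
\[
\dim\K'\le\dim\K+|S|-2r<\dim\K.
\]
This contradicts \eqref{lower}.

\medskip\noindent\emph{Case 4: $E\le c_+=c_-$ and $v$ is even in $y$.}
Now $b_+=b_-$ along the arc, and all the operators $A_{w,b}$ that occur commute with the reflection $y\mapsto-y$. Lemma~\ref{cont} therefore holds separately for even and for odd functions. We repeat Case~3 in each of these two subspaces, without the condition $\varepsilon^2<c_--c_+$. Both $b_+^0$ and $b_-^0$ change sign on $S$. Since $\gamma_-=\pm\gamma_+$, the two boundary terms are equal, and the same dimension count applies. Hence $\dim\K=0$.

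\section{Proof of Theorem \ref{main} -- Part III: continuity}

Inside the bulk spectrum, $\nu$ is not given as a positive measure. The passage from Part~II to continuity therefore needs an argument. The next lemma completes the proof of the first two assertions of the theorem.

\begin{lemma}
The limit \eqref{nu} exists, and $\nu=N'$ for a function $N$ that vanishes near $-\infty$. This function is continuous at every $E$ with $\dim\ker(H-E)=0$.
\end{lemma}

\begin{proof}
By stationarity, \eqref{nu} is the limit as $\ell\to\infty$ of
\[
\Tr\big[\one_{\{|y|<\ell\}}(\varphi(H)-\varphi(H_0))\one_{\{|y|<\ell\}}\big].
\]
The heat kernel bound gives $\Tr(\chi e^{-H}\chi)<\infty$ for every bounded $\chi(y)$ of compact support. Hence the region $|y|<a$ contributes a difference of two locally finite positive measures. The one belonging to $H$ has no atom at $E$ if $\dim\ker(H-E)=0$. The one belonging to $H_0$ has no atoms, since $H_0$ has no eigenvalues. We now treat the region $y>a$; the region $y<-a$ is handled in the same way.

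Write $\gamma=\gamma_+$, $\theta=\theta(\kappa)=|\kappa|^2+c_+$ and $\Lambda=\sqrt{\theta-\zeta}$, with $\Re\Lambda>0$. Put $\mathcal G(\zeta)=\gamma(H-\zeta)^{-1}\gamma^*$. Since $\gamma(H+C)^{-1/2}$ is bounded, there are positive measures $m_\kappa$ with $\int(s+C)^{-1}m_\kappa(ds)\le C$ and
\[
\Tr\big(\one_S(D)\gamma\one_I(H)\gamma^*\big)=\int_Sm_\kappa(I)\,d\kappa.
\]
With $g_\kappa(\zeta)=\int(s-\zeta)^{-1}m_\kappa(ds)$, we have $\Tr(\one_S(D)\mathcal G(\zeta))=\int_Sg_\kappa(\zeta)\,d\kappa$ for bounded $S$. The local estimate $\|\gamma u\|\le C(\|\chi Hu\|+\|\chi u\|)$, with a cutoff $\chi(y)$, also gives
\begin{equation}\label{fin}
\int m_\kappa((-\infty,E])\,d\kappa<\infty\quad\text{for all}\quad E.
\end{equation}

Let $\Im\zeta>0$, $u=(H-\zeta)^{-1}\gamma^*f$ and $h=\gamma u$. For $y>a$ we have $\hat u=\hat he^{-\Lambda(y-a)}$. Therefore
\[
\Im\langle h,f\rangle=\Im\zeta\,\|u\|^2\ge\int|\Im\Lambda||\hat h|^2d\kappa.
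\]
The Cauchy--Schwarz inequality now gives $\Im\langle\mathcal Gf,f\rangle\le\int|\Im\Lambda|^{-1}|\hat f|^2d\kappa$. Taking traces, we find $\Im g_\kappa\le|\Im\Lambda|^{-1}$ for almost every $\kappa$. We use this at $\zeta=\theta+it$ and at $\zeta=s+i0$ to get
\begin{equation}\label{mb}
m_\kappa([\theta-t,\theta+t])\le C\sqrt t,\qquad m_\kappa(ds)\le\frac{ds}{\pi\sqrt{s-\theta}}\quad\text{on}\quad(\theta,\infty).
\end{equation}

The compression of $(H-\zeta)^{-1}$ to $\{y>a\}$ is the Dirichlet resolvent of that half-space plus $\Pi(\zeta)\mathcal G(\zeta)\Pi(\bar\zeta)^*$, where $\Pi h=e^{-\Lambda(y-a)}h$. The Dirichlet resolvent is the same for $H_0$. Let $\tilde\varphi$ be a compactly supported almost analytic extension of $\varphi$. By the Helffer--Sj\"ostrand formula, the region $a<y<\ell$ contributes $\int(t_{\kappa,\ell}-t^0_{\kappa,\ell})\,d\kappa$, where
\[
t_{\kappa,\ell}=\frac1\pi\int\bar\partial\tilde\varphi(\zeta)\,g_\kappa(\zeta)\frac{1-e^{-2\Lambda(\ell-a)}}{2\Lambda}\,d^2\zeta
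\]
and $t^0$ refers to $H_0$. To justify this, first insert a cutoff in $\kappa$. The quantity $t_{\kappa,\ell}$ is bounded uniformly in $\kappa$ and $\ell$. For large $\kappa$, $\Lambda$ is holomorphic on the support of $\tilde\varphi$, and so $|t_{\kappa,\ell}|\le Cm_\kappa(\operatorname{supp}\varphi)$. By \eqref{fin} and dominated convergence, we may remove the cutoff and then let $\ell\to\infty$.

A primitive in $\zeta$ of $(2\sqrt{-\zeta}\,(s-\zeta))^{-1}$ is $\int_{\sqrt{-\zeta}}^\infty(s+\lambda^2)^{-1}d\lambda$. Its imaginary part at $\zeta=E+i0$ is $\pi k(E,s)$, where
\[
k(E,s)=\begin{cases}
\dfrac{\one_{\{s<E\}}}{2\sqrt{|s|}},&E<0,\\[2ex]
\dfrac{\arctan\sqrt{|s|/E}}{\pi\sqrt{|s|}},&s<0<E,\\[2ex]
\dfrac1{2\pi\sqrt s}\log\dfrac{\sqrt s+\sqrt E}{|\sqrt s-\sqrt E|},&s>0,\ E>0.
\end{cases}
\]
Integration by parts yields
\[
t_{\kappa,\infty}=-\int\varphi'(E)\,\Xi_\kappa(E)\,dE,\qquad\Xi_\kappa(E)=\int k(E-\theta,s-\theta)\,m_\kappa(ds).
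\]
So the region $y>a$ contributes $\int(\Xi_\kappa-\Xi^0_\kappa)\,d\kappa$ to $N$.

Let $E$ range over a compact interval. For $s<0$ we have $k(E,s)\le C(\sqrt{|s|}+\sqrt{|E|})^{-1}$. For $E>0$, the integral $\int_0^\infty k(E,s)s^{-1/2}ds$ is finite and independent of $E$. Using \eqref{mb} and a dyadic decomposition, we get
\[
0\le\Xi_\kappa(E)\le C\big(1+\big|\log|E-\theta(\kappa)|\big|\big)
\]
for $\kappa$ in any bounded set. These bounds are uniformly integrable in $\kappa$. For large $\kappa$ we have $\Xi_\kappa(E)\le m_\kappa((-\infty,E])$, and \eqref{fin} applies.

By \eqref{mb} and the formula for $k$, $\Xi_\kappa$ is continuous at $E$ whenever $E\ne\theta(\kappa)$ and $m_\kappa(\{E\})=0$. If $\dim\ker(H-E)=0$, both conditions hold for almost every $\kappa$. Vitali's theorem shows that $\int\Xi_\kappa\,d\kappa$ is continuous at $E$. The same reasoning applies to $H_0$.
\end{proof}

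It remains to prove \eqref{mod}, which we do by making Case~1 quantitative. Constants may now depend on $E_0$. We may assume $c_+-K-1\le E\le E_0$. Put $I=[E-\varepsilon,E+\varepsilon]$, with $\varepsilon$ so small that $I$ lies below $c_+$. Then $\nu(I)=\Tr\one_I(H)$. Let $\mu=\min\{\nu(I),1\}$, and assume $\mu>0$.

We take $\Gamma=[0,i\tau]$. By \eqref{zeros}, $|Z_\delta|\le C\delta\tau^{n-1}$. Choose
\[
\tau=C_2\mu^{-1/(4-n)},\qquad\delta=c_2\mu\tau^{1-n},
\]
with $C_2$ large and $c_2$ small, so that
\begin{equation}\label{choice}
\Tr p_\tau+4|Z_\delta|\le\mu/2.
\end{equation}
Here $M=C\tau^2$. Let $R(w)$ and $F(w)$ be defined by \eqref{schur} for $A=A^\delta(w)$. Then $\|F\|\le CM$ and $\Tr p\le\tau^C$. Our goal is the inequality
\begin{equation}\label{goal}
\log\frac1\varepsilon\le\mu^{-1}\tau^Ce^{\pi\tau/\delta},
\end{equation}
so we may assume that $M\varepsilon$ is small.

Let $H_1=H-\one_\Sigma W$. Then $H_1-E\ge c>0$, and the compression of $(H_1-E)^{-1}$ to $\Sigma$ is $G_{0,b^0}$. For $u\in\Ran\one_I(H)$,
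\[
\|u+(H_1-E)^{-1}\one_\Sigma Wu\|\le C\varepsilon\|u\|.
\]
It follows that $\|u\|\le CM\|u|_\Sigma\|$ and $\|A_{0,b^0}(u|_\Sigma)\|\le CM\varepsilon\|u|_\Sigma\|$. By (a) and (b), for every $t\in(-\delta,\delta)$ there is a subspace of dimension at least $\mu-2|Z_\delta|$ on which $\|A^\delta(t)u\|\le CM\varepsilon\|u\|$. For $u$ in this subspace and $g=pu$, \eqref{schur2} gives
\begin{equation}\label{small}
\|u\|\le4\|g\|,\qquad\|F(t)g\|\le CM^2\varepsilon\|g\|.
\end{equation}

At $w=i\tau$ we use Lemma~\ref{carl}, fact (a), and the inequality $\|Rg\|\ge\|g\|$ for $g\in\Ran p$. They show that $\|F(i\tau)g\|\ge c\tau^{-2}\|g\|$ on a subspace of $\Ran p$ of codimension at most $\Tr p_\tau+2|Z_\delta|$. Hence the range of
\[
p_1=\one_{[c\tau^{-2},\infty)}(|F(i\tau)|)
\]
also has at most this codimension in $\Ran p$. By \eqref{choice}, the second bound in \eqref{small} holds on a subspace of $\Ran p_1$ of dimension at least $\mu/2$.

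Let $f$ be the function \eqref{det} for $\Phi(w)=p_1F(i\tau)^*F(w)p_1$. We have shown that
\[
f\le\tau^C\ \text{ in }O_\delta,\qquad f(i\tau)\ge-\tau^C,\qquad f\le\tau^C-\frac\mu2\log\frac1\varepsilon\ \text{ on }(-\delta,\delta).
\]
Consider the rectangle $|\Re w|<\delta/2$, $0<\Im w<\tau+\delta/2$, whose closure lies in $O_\delta$. The harmonic function
\[
\cos\frac{\pi\Re w}\delta\cdot\frac{\sinh(\pi(\tau+\delta/2-\Im w)/\delta)}{\sinh(\pi(\tau+\delta/2)/\delta)}
\]
is at most $1$ on the bottom side and vanishes on the other three sides. At $i\tau$ it is at least $ce^{-\pi\tau/\delta}$. The maximum principle for $f$ now gives \eqref{goal}.

Since $\tau/\delta=C\mu^{-4/(4-n)}$, we arrive at
\[
\log\log\frac1\varepsilon\le C\mu^{-4/(5-d)}.
\]
For small $\varepsilon$ this forces $\mu<1$. Hence $\mu=\nu(I)$, and \eqref{mod} follows. This completes the proof of Theorem~\ref{main}.\qed

\end{document}
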